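\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newenvironment{proofclaim}{\noindent{\it Proof of Claim.}}{\hfill$\diamond$\medskip}

\title{The cost of monotonicity in the Hunters and Rabbit game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Hunters and Rabbit} game, an invisible rabbit walks on a graph $G$, crossing one edge per round, and $k$ hunters try to hit it by shooting at $k$ vertices in each round. The least $k$ that guarantees success is the hunter number $h(G)$, or the monotone hunter number $mh(G)$ if no vertex may be recontaminated. Dissaux, Fioravantes, Gahlawat and Nisse proved that $pw(G)\le mh(G)\le pw(G)+1$, where $pw$ denotes the pathwidth, and that $pw(G)$ is unbounded already when $h(G)=2$. We extend their lower bound from monotone strategies to all strategies, with a loss that is optimal up to a constant factor.

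More precisely, if $k$ hunters win while no induced path ever carries more than $d\ge1$ recontaminated vertices, then $pw(G)\le mh(G)\le 12k\log_2(8d)$. Among graphs with $h(G)\le k$, at most $n$ vertices and no induced path on more than $L$ vertices, the maximum of $mh(G)$ is $\Theta(k\log(2\min\{L,n/k\}))$, for all $k\ge2$, $L\ge2$ and $n>k$. For trees we also find the leading constants: with $n$ unrestricted and $L\ge5k$, the maximum is $(1+O(k^{-1/2}))(2k+\log_3L)$. It follows that $h$ is within a constant factor of the pathwidth on $H$-free graphs if and only if $H$ is a disjoint union of paths. We also show that $mh(G)$ equals the process number of $G$, which determines when each of its two possible values occurs.
\end{abstract}

\section{Introduction}

The \textsc{Hunters and Rabbit} game is played on a connected graph $G$. A rabbit hides at a vertex. In each round, $k$ hunters shoot at $k$ vertices of their choice, and a rabbit that was not hit must then move along an edge. The hunters never see the rabbit. The \emph{hunter number} $h(G)$ is the least $k$ for which some finite sequence of shots hits every possible rabbit.

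The graphs with $h(G)=1$ were characterised in~\cite{BW,Has}. The general game was introduced by Abramovskaya, Fomin, Golovach and Pilipczuk~\cite{AFGP}, who showed that $h(G)\le pw(G)+1$, where $pw(G)$ is the pathwidth of $G$. The hunter number is known for grids~\cite{AFGP} and hypercubes~\cite{BG}, and its maximum over $n$-vertex trees is $\Theta(\log n)$~\cite{AFGP,GM}. Computing it is \textsf{NP}-hard~\cite{ASS,BGM}, and Ben-Ameur and Maddaloni~\cite{BM26} recently proved that the decision problem is \textsf{PSPACE}-complete.

\medskip
\noindent{\bf Monotonicity in graph searching.}
Against an invisible fugitive of unbounded speed, the searchers gain nothing by letting cleared vertices be recontaminated~\cite{LaP,BS}, and this is why their number is governed by the pathwidth. Dissaux, Fioravantes, Gahlawat and Nisse~\cite{DFGN} defined monotone strategies for the hunters and the corresponding parameter $mh(G)$. They proved that
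\begin{equation}\label{eq:DFGN}
pw(G)\le mh(G)\le pw(G)+1 .
\end{equation}
Analogues of~\eqref{eq:DFGN} hold in digraphs~\cite{BM24} and in the game where the fugitive may stay in place~\cite{BL}. All these lower bounds assume monotonicity, and the assumption cannot simply be dropped: there are trees of arbitrarily large pathwidth with $h=2$~\cite{DFGN} (see~\cite{TU,BL} for a fugitive that may stay in place). Lower bounds for unrestricted strategies have come from the minimum degree or from isoperimetric inequalities for particular graphs~\cite{AFGP,BG,GM,BL}. We know of no earlier lower bound on $h(G)$ in terms of $pw(G)$ that applies to all graphs.

\medskip
\noindent{\bf Our contribution.}
Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:mono}, we define the \emph{defect} of a strategy as the largest number of simultaneously recontaminated vertices on an induced path. Monotone strategies are those of defect $0$, and every strategy has defect at most $\lambda(G)$, the number of vertices of a longest induced path of $G$. We settle the case of defect $0$ exactly: $mh(G)$ is the \emph{process number} of $G$, a parameter that arose in network rerouting~\cite{CPPS,CS} (Theorem~\ref{thm:exact}). This gives the monotone hunter number of grids, which was asked for in~\cite{DFGN}.

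Section~\ref{sec:main} contains our main result (Theorem~\ref{thm:main}): if $k$ hunters win with defect at most $d\ge1$, then $mh(G)\le12k\log_2(8d)$. In particular, every connected graph with at least two vertices satisfies
\[
h(G)-1\ \le\ pw(G)\ \le\ mh(G)\ \le\ 12\,h(G)\log_2\bigl(8\lambda(G)\bigr).
\]
Small balanced separators alone cannot give such a bound, since a complete ternary tree has pathwidth $(\lambda-1)/2$. For trees the loss is additive, apart from a factor $2$ (Theorem~\ref{thm:trees}):
\[
mh(T)\le 2h(T)+\log_3\lambda(T)+4\log_2h(T)+11 .
\]

In Section~\ref{sec:tight}, we show that the general bound is optimal up to a constant factor for all $k\ge2$ and $d\ge1$, and we determine the order of the largest possible $mh(G)$ in terms of $h(G)$, $\lambda(G)$ and $|V(G)|$ together (Theorem~\ref{thm:tight}). For trees, the terms $2h(T)$ and $\log_3\lambda(T)$ are attained simultaneously, up to lower order terms (Theorem~\ref{thm:tighttrees}). We then obtain a dichotomy for $H$-free graphs. Section~\ref{sec:future} lists what remains open.

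\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. The graph $G=(V,E)$ on which the game is played is always connected and has at least two vertices; its subgraphs need not be connected. For $A\subseteq V$, let $\Gamma(A)=\bigcup_{v\in A}N(v)$ and $N(A)=\Gamma(A)\setminus A$. A subscript indicates that neighbourhoods are taken in a subgraph. The function $A\mapsto|N(A)|=|A\cup\Gamma(A)|-|A|$ is submodular. We write $\nu(H)$ for the size of a maximum matching of $H$. A \emph{branch} at a vertex $v$ of a tree $T$ is a component of $T-v$.

\paragraph{The game.}
A \emph{strategy using $k$ hunters} is a sequence $\mathcal S=(S_1,\dots,S_\ell)$ of sets of at most $k$ vertices. A rabbit following the walk $(r_0,r_1,\dots)$ is \emph{shot at round $t$} if $r_{t-1}\in S_t$. The strategy is \emph{winning} if every rabbit is shot. Put $Z_0=V$ and, for $1\le t\le\ell$,
\[
Y_t=Z_{t-1}\setminus S_t,\qquad Z_t=\Gamma(Y_t).
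\]
Thus $Y_t$ and $Z_t$ are the possible positions of a surviving rabbit before and after its move at round $t$. The strategy is winning if and only if $Y_\ell=\emptyset$. For a winning strategy, we set $Y_t=V$ for $t\le0$, $Y_t=\emptyset$ for $t>\ell$, and $S_t=\emptyset$ in both cases. Then
\begin{equation}\label{eq:rec}
Y_t=\Gamma(Y_{t-1})\setminus S_t\qquad\text{for every integer }t.
\end{equation}

\begin{lemma}[\cite{AFGP}]\label{lem:bip}
If $G$ is bipartite and $k$ hunters can shoot every rabbit that starts in one given colour class, then $h(G)\le k$.
\end{lemma}

\paragraph{Pathwidth.}
A \emph{path-decomposition} is a sequence of vertex sets, called \emph{bags}, such that every vertex lies in a non-empty interval of bags and every edge lies in a bag. The \emph{pathwidth} is the minimum, over all path-decompositions, of the largest bag size minus one. It does not increase under taking minors, and every clique lies in a bag. Given an ordering $v_1,\dots,v_n$ of the vertices, we write $V_i=\{v_1,\dots,v_i\}$ for its \emph{prefixes}. Kinnersley~\cite{Kin} proved that the pathwidth is the minimum of $\max_i|N(V_i)|$ over all orderings. We call an ordering \emph{optimal} if it attains this minimum.

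For $q\ge1$, a tree has pathwidth at least $q+1$ if and only if some vertex has three branches of pathwidth at least $q$~\cite{EST}. By induction, the complete ternary tree $B_i$ of height $i$ has pathwidth at least $i$, and every forest $F$ with an edge satisfies
\begin{equation}\label{eq:forest}
pw(F)\le1+\log_3\nu(F).
\end{equation}

For $C,C'\subseteq V$, we write $C\xrightarrow{w}C'$ if there is a sequence $C=U_0,U_1,\dots,U_r=C'$ with $|N(U_i)|\le w$ for $0\le i\le r$ and $|U_i\setminus U_{i-1}|\le1$ for $1\le i\le r$. Note that one step may remove any number of vertices. The next lemma is the argument of Bienstock and Seymour~\cite{BS}, in the form that we need.

\begin{lemma}\label{lem:crusade}
If $\emptyset\xrightarrow{w}V$, then $pw(G)\le w$.
\end{lemma}
\begin{proof}
Among the witnessing sequences of a fixed length, choose one that minimises $\sum_i|N(U_i)|$ and then $\sum_i|U_i|$. Suppose that $U_{i-1}\not\subseteq U_i$, so that $1<i<r$. If $|N(U_{i-1}\cup U_i)|<|N(U_i)|$, replace $U_i$ by $U_{i-1}\cup U_i$. Otherwise, submodularity gives $|N(U_{i-1}\cap U_i)|\le|N(U_{i-1})|$, and we replace $U_{i-1}$ by $U_{i-1}\cap U_i$. In both cases the new sequence is a witness, which contradicts our choice. Hence the sets $U_i$ are nested, and they are the prefixes of an ordering of $V$.
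\end{proof}

\section{Monotonicity}\label{sec:mono}

\subsection{The defect of a strategy}

We use the definitions of~\cite{DFGN}. A vertex $v$ is \emph{cleared} at round $i$ if $v\in S_i$ or $\emptyset\ne N(v)\cap Z_{i-1}\subseteq S_i$. It is \emph{recontaminated} at round $j$ if it is cleared at some round $i\le j$ and $v\in Z_j\setminus S_{j+1}=Y_{j+1}$. A strategy is \emph{monotone} if no vertex is ever recontaminated,\footnote{The sentence defining monotone strategies in~\cite{DFGN} mentions only $j>i$. The definition of recontamination, the proofs and the examples there include $j=i$, and we follow them.} and $mh(G)$ is the least number of hunters used by a monotone winning strategy.

\begin{definition}
The \emph{defect} of a winning strategy is the maximum, over all rounds $j$ and all induced paths $P$ of $G$, of the number of vertices of $P$ that are recontaminated at round $j$.
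\end{definition}

A single vertex is an induced path, so defect $0$ means monotone. The defect never exceeds $\lambda(G)$. We use it only through the following property.

\begin{lemma}\label{lem:defect}
If a winning strategy has defect at most $d$, then $|V(P)\cap(Y_t\setminus Y_s)|\le d$ for every induced path $P$ and all integers $s<t$.
\end{lemma}
\begin{proof}
Let $v\in Y_t\setminus Y_s$, and let $i$ be least with $v\notin Y_i$. Then $1\le i\le s$. If $v\in S_i$, then $v$ is cleared at round $i$. Otherwise, $v$ has no neighbour in $Y_{i-1}$ by~\eqref{eq:rec}. Hence $i\ge2$ and $N(v)\cap Z_{i-2}\subseteq S_{i-1}$. As $v\in Y_{i-2}$, we have $N(v)\subseteq Z_{i-2}$, so $v$ is cleared at round $i-1$. In both cases, $v$ is recontaminated at round $t-1$.
\end{proof}

\subsection{Monotone hunter number and process number}

In the processing game of~\cite{CPPS,CS}, the vertices are processed one at a time. A vertex can be processed once each of its neighbours is processed or holds an agent, and an agent is released only when its vertex is processed. The \emph{process number} $pn(G)$ is the least number of agents needed. If the order is $v_1,\dots,v_n$, then the vertices that must hold an agent when $v_i$ is processed are those of $\Gamma(V_i)\setminus V_{i-1}$. Hence
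\[
pn(G)=\min_{v_1,\dots,v_n}\ \max_{1\le i\le n}|\Gamma(V_i)\setminus V_{i-1}| .
\]
The set $\Gamma(V_i)\setminus V_{i-1}$ consists of $N(V_i)$, together with $v_i$ if $v_i$ has an earlier neighbour. This gives the known inequalities $pw(G)\le pn(G)\le pw(G)+1$~\cite{CPPS,CS}, so the next theorem contains~\eqref{eq:DFGN}.

\begin{theorem}\label{thm:exact}
For every $G$, $mh(G)=pn(G)$. Thus $mh(G)=pw(G)$ if and only if $G$ has an optimal ordering in which no vertex $v_i$ with $|N(V_i)|=pw(G)$ has an earlier neighbour. Otherwise, $mh(G)=pw(G)+1$.
\end{theorem}
\begin{proof}
Consider a monotone winning strategy. By Lemma~\ref{lem:defect}, the sets $Y_t$, and hence the sets $Z_t$, are non-increasing. Order the vertices by the first round $t$ at which they leave $Z_t$. If this round is $t$ for $v_i$, then $V\setminus V_{i-1}\subseteq Z_{t-1}$ and $V_i\cap Z_t=\emptyset$. The latter means that $\Gamma(V_i)\cap Y_t=\emptyset$. So $\Gamma(V_i)\setminus V_{i-1}\subseteq Z_{t-1}\setminus Y_t\subseteq S_t$, and $pn(G)\le mh(G)$.

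Conversely, given an ordering, let $S_i=\Gamma(V_i)\setminus V_{i-1}$ for $1\le i\le n$. These sets are non-empty since $G$ is connected. If $Z_{i-1}\cap V_{i-1}=\emptyset$, then $Y_i\cap\Gamma(V_i)=\emptyset$, and so $Z_i\cap V_i=\emptyset$. By induction, this holds for all $i$ and the strategy is winning. Moreover, a vertex shot at or before round $t$ lies in $\Gamma(V_t)$, and therefore not in $Y_t$.

Now let $v\in Y_{j+1}$ with $j\ge1$, and let $u\in Y_j$ be a neighbour of $v$. Neither $u$ nor $v$ is shot in the first $j$ rounds. By~\eqref{eq:rec}, both lie in $Y_i$ for all $i\le j$. Thus $v\notin S_i$ and $u\in(N(v)\cap Z_{i-1})\setminus S_i$, so $v$ is not cleared at any round $i\le j$. The strategy is therefore monotone, and $mh(G)\le pn(G)$.
\end{proof}

As an application, we determine the monotone hunter number of grids. For square grids, the process number was already known (see~\cite{CHM}).

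\begin{corollary}
If $2\le m\le n$ and $n\ge3$, then the $m\times n$ grid has monotone hunter number $m+1$.
\end{corollary}
\begin{proof}
The grid has pathwidth at most $m$, which gives the upper bound. Bernshteyn and Lee~\cite[Section~3]{BL} show that a vertex set $U$ of this grid with $|N(U)|<m$ has $|U|\le\binom{m-1}2$ or $|U|\ge mn-\binom m2$ (they state it for the complement of $U$).

Suppose that some ordering has $|\Gamma(V_i)\setminus V_{i-1}|\le m$ for all $i$. Let $I$ consist of the $v_i$ with $\binom{m-1}2<i<mn-\binom m2$, so that $|I|=m(n-m+2)-2>m$. For these indices $|N(V_i)|=m$, so $v_i$ has no earlier neighbour. Hence $I$ is independent, and $N(I)\subseteq N(V_i)$ for the last such index $i$. Let $J\subseteq I$ have $m+1$ vertices. An independent set $J$ in a path has at least $|J|$ neighbours unless the path has exactly $2|J|-1$ vertices. The grid has a Hamiltonian path and $mn\ne2m+1$, so $m+1\le|N(J)|\le|N(I)|\le m$, a contradiction.
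\end{proof}

\section{Recontamination and pathwidth}\label{sec:main}

We now turn to strategies of positive defect $d$. The proof has two parts. First, a subgraph without a large matching has small pathwidth. Second, by watching the strategy over time windows of length proportional to $d$, we find a sequence of sets with small neighbourhoods, each of which adds only such a subgraph to the previous one.

\subsection{Subgraphs with a small matching number}

The isoperimetric lower bounds of~\cite{AFGP,BL} look at the first round at which the number of contaminated vertices falls below a threshold. A single shot can clear arbitrarily many pendant vertices, so we count the edges of a matching instead.

\begin{lemma}\label{lem:sep}
Let $h(G)\le k$, and let $H$ be a subgraph of $G$. There is a set $X\subseteq V(H)$ with $|X|\le12k$ such that every component of $H-X$ has matching number at most $\nu(H)/2$.
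\end{lemma}
\begin{proof}
We may assume that $\nu=\nu(H)\ge1$. Fix a winning strategy in $G$ using $k$ hunters, and a maximum matching $M$ of $H$. Let $M_t$ be the set of edges of $M$ with both ends in $Y_t$. Then $M_t=M$ for $t\le0$ and $M_\ell=\emptyset$. Let $t$ be least with $|M_t|\le\nu/2$. Put $S=S_{t-2}\cup S_{t-1}\cup S_t$, let $M^S$ be the set of edges of $M$ with an end in $S$, and define
\[
M^+=M_{t-3}\setminus M^S,\qquad M^-=M\setminus(M^S\cup M_t).
\]
By~\eqref{eq:rec}, both ends of an edge of $M^+$ lie in each of $Y_{t-3},\dots,Y_t$. So $M^+\subseteq M_t$, and $M^-$ is disjoint from $M_{t-3}$. Since $|M_t|\le\nu/2<|M_{t-3}|$, we get $|M^+|\le\nu/2$, $|M^-|<\nu/2$ and
\[
|M_t\setminus M^+|<|M_{t-3}|-|M^+|\le|M^S|\le3k .
\]
Let $X$ consist of $S\cap V(H)$ and the ends of the edges of $M^S\cup(M_t\setminus M^+)$. Each vertex of $S$ accounts for at most two vertices of $X$, so $|X|\le6k+6k$. The edges of $M^+\cup M^-$ avoid $X$, and all other edges of $M$ have both ends in $X$. Since $M$ is maximum, its edges inside a component of $H-X$ therefore form a maximum matching of that component. It remains to show that no component contains edges of both $M^+$ and $M^-$.

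Otherwise, take a shortest path in $H-X$ from an end of an edge of $M^+$ to an end of an edge of $M^-$. Let $u$ and $v$ be its first and last vertices, with $vv'\in M^-$. Its inner vertices are not covered by $M$, so there is at most one of them. The path and $v'$ avoid $S$, and $u\in Y_{t-3}\cap Y_{t-2}\cap Y_{t-1}$. Hence~\eqref{eq:rec} gives $v\in Y_{t-1}\cap Y_t$, and then $v'\in Y_t$. So $vv'\in M_t$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
Let $h(G)\le k$, and let $H$ be a subgraph of $G$. For every integer $r\ge0$,
\[
pw(H)\le12kr+2\nu(H)/2^r .
\]
\end{lemma}
\begin{proof}
For $r=0$, this holds because $H$ has a vertex cover of size $2\nu(H)$. For $r\ge1$, take $X$ from Lemma~\ref{lem:sep} and apply induction to the components of $H-X$. Concatenate their path-decompositions and add $X$ to every bag.
\end{proof}

\subsection{From strategies to separators}

\begin{lemma}\label{lem:window}
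Suppose that $k$ hunters have a winning strategy in $G$ of defect at most $d$. Let $\tau>d$ be an integer and let $p=\lfloor2k\tau/(\tau-d)\rfloor$. There are vertex sets $C_0=\emptyset,C_1,\dots,C_m=V$ such that $|N(C_j)|\le p$ for all $j$, and $\nu(G[C_{j+1}\setminus C_j])\le p+4k\tau$ for all $j<m$.
\end{lemma}
\begin{proof}
Choose $m$ with $2(m-1)\tau\ge\ell$. For $0\le j\le m$, consider the window of rounds $I_j=\{2(j-1)\tau,\dots,2j\tau\}$. Let $Q_j$ be the set of vertices that lie in $Y_t$ for every $t\in I_j$. Let $R_j$ be the set of vertices that lie in no $Y_t$ with $t\in I_j$ even, or in no $Y_t$ with $t\in I_j$ odd. These two sets are disjoint.

\begin{claim}\label{cl:paths}
There are at most $p$ vertex-disjoint paths from $Q_j$ to $R_j$.
\end{claim}
\begin{proofclaim}
Each path can be shortened to an induced path with the same ends. So let $P=(v_0,\dots,v_q)$ be an induced path with $v_0\in Q_j$ and $v_q\in R_j$. Choose $\varepsilon\in\{0,1\}$ such that $v_q\notin Y_t$ for all $t\in I_j$ with $t\equiv\varepsilon\pmod2$. For $t\in I_j$, let
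\[
U_t=\{\,i\in\{0,\dots,q\}: v_i\in Y_t\text{ and }q-i\equiv t-\varepsilon\!\!\pmod 2\,\}.
\]
By the choice of $\varepsilon$, no $U_t$ contains $q$. Put $s=2(j-1)\tau$, and let $s<t\le s+2\tau$. By~\eqref{eq:rec}, if $i\in U_{t-1}$, then $i+1\in U_t$ unless $v_{i+1}\in S_t$. In addition, $0\in U_t$ for exactly $\tau$ of these $2\tau$ values of $t$, because $v_0\in Q_j$. Summing over $t$ gives
\[
|U_{s+2\tau}|-|U_s|\ \ge\ \tau-\sum_{t=s+1}^{s+2\tau}|S_t\cap V(P)| .
\]
The parity condition is the same for $U_s$ and $U_{s+2\tau}$. So $i\in U_{s+2\tau}\setminus U_s$ implies $v_i\in Y_{s+2\tau}\setminus Y_s$, and the left-hand side is at most $d$ by Lemma~\ref{lem:defect}. Thus $P$ receives at least $\tau-d$ of the at most $2k\tau$ shots fired in these rounds. The claim follows.
\end{proofclaim}

Let $X_j$ be a smallest set meeting all paths from $Q_j$ to $R_j$. By Claim~\ref{cl:paths} and Menger's theorem, $|X_j|\le p$. Let $C_j$ be the union of the components of $G-X_j$ that meet $R_j$. Then
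\[
N(C_j)\subseteq X_j,\qquad R_j\subseteq C_j\cup X_j,\qquad C_j\cap Q_j=\emptyset .
\]
Since $R_0=\emptyset$, we have $C_0=\emptyset$. Since $Q_m=\emptyset$ and $R_m=V$, we have $X_m=\emptyset$ and $C_m=V$.

Fix $j<m$, and let $S$ be the union of the sets $S_t$ with $2(j-1)\tau<t\le2(j+1)\tau$. Then $|X_j\cup S|\le p+4k\tau$, so it suffices to show that $X_j\cup S$ is a vertex cover of $G[C_{j+1}\setminus C_j]$. Suppose that an edge $uv$ of this graph avoids $X_j\cup S$. Then $v\notin C_j\cup X_j$, so $v\notin R_j$. Hence $v\in Y_t$ for some even $t\in I_j$ and for some odd $t\in I_j$. From either of these rounds on, a rabbit can move back and forth on $uv$ without being shot until the end of $I_{j+1}$. Therefore $v\in Y_t$ for all $t\in I_{j+1}$, that is, $v\in Q_{j+1}$. This contradicts $v\in C_{j+1}$.
\end{proof}

\subsection{General graphs}

\begin{theorem}\label{thm:main}
If $k$ hunters have a winning strategy in $G$ of defect at most $d$, where $d\ge1$ is an integer, then
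\[
pw(G)\le mh(G)\le12k\log_2(8d).
\]
In particular, $mh(G)\le12\,h(G)\log_2(8\lambda(G))$ for every $G$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:window} with $\tau=2d$, so that $p=4k$. Let $r=\lfloor\log_2d\rfloor+1$, so that $2^r\ge d+1$, and put $w=12k(r+2)-1$. We show that $C_j\xrightarrow{w}C_{j+1}$ for every $j<m$.

Let $D=C_{j+1}\setminus C_j$. We may assume that $D\ne\emptyset$, as otherwise one step suffices. Since $\nu(G[D])\le4k+8kd<8k(d+1)$, Lemma~\ref{lem:local} gives $pw(G[D])\le12kr+16k-1$. Add the vertices of $D$ to $C_j$ one by one, following an optimal ordering of $G[D]$. Every prefix $U$ of this ordering satisfies
\[
N(C_j\cup U)\subseteq N(C_j)\cup N(C_{j+1})\cup N_{G[D]}(U),
\]
so $|N(C_j\cup U)|\le8k+pw(G[D])\le w$. We reach $C_j\cup C_{j+1}$, and one more step leads to $C_{j+1}$.

Thus $\emptyset\xrightarrow{w}V$, and $pw(G)\le w$ by Lemma~\ref{lem:crusade}. By Theorem~\ref{thm:exact}, $pw(G)\le mh(G)\le w+1\le12k\log_2(8d)$.
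\end{proof}

Since $h(G)\le pw(G)+1$, an $\alpha$-approximation of the pathwidth is, after adding one, an $O(\alpha\log\lambda(G))$-approximation of the hunter number. With the $O(\log^{3/2}n)$-approximation of the pathwidth in~\cite{FHL}, the hunter number of an $n$-vertex graph can therefore be approximated within a factor $O(\log^{5/2}n)$ in polynomial time.

\subsection{Trees}

The proof of Theorem~\ref{thm:main} pays for $N(C_j)$ and $N(C_{j+1})$ at the same time. In a tree, the next lemma lets us exchange one for the other gradually. We write $\omega(U)=\sum_{v\in U}\omega(v)$.

\begin{lemma}\label{lem:exchange}
Let $F$ be a forest and $r\ge0$ an integer. Suppose that $\omega\colon V(F)\to\{-1,0,1\}$ is non-zero on fewer than $2^r$ vertices. Then $V(F)$ has an ordering whose prefixes $U$ all satisfy
\[
\omega(U)+|N_F(U)|\le\max\{0,\omega(V(F))\}+pw(F)+2r .
\]
\end{lemma}
\begin{proof}
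For $r=0$, take an optimal ordering. For $r\ge1$, choose a vertex $z$ such that each component of $F-z$ contains at most half of the vertices of non-zero weight; every forest has such a vertex. List the components as $F_1,\dots,F_q$ by non-decreasing weight, and let $\omega_i$ be the total weight of the first $i$ of them. The sequence $0=\omega_0,\omega_1,\dots,\omega_q$ is convex, so
\[
\omega_i\le\max\{0,\omega_q\}\le\max\{0,\omega(V(F))\}+1 .
\]
Order each $F_i$ by induction, concatenate these orderings, and put $z$ last. The prefixes $\emptyset$ and $V(F)$ satisfy the inequality. Any other prefix $U$ consists of $F_1,\dots,F_{i-1}$ and a prefix $U'$ of $F_i$, for some $i$. As $N_F(U)\subseteq N_{F_i}(U')\cup\{z\}$, we get
\begin{align*}
\omega(U)+|N_F(U)|&\le\omega_{i-1}+\max\{0,\omega(V(F_i))\}+pw(F)+2(r-1)+1\\
&=\max\{\omega_{i-1},\omega_i\}+pw(F)+2r-1 .\qedhere
\end{align*}
\end{proof}

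\begin{theorem}\label{thm:trees}
If $k$ hunters have a winning strategy in a tree $T$ of defect at most $d$, where $d\ge1$ is an integer, then
\[
pw(T)\le mh(T)\le2k+\log_3d+4\log_2k+11 .
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:window} with $\tau=(2k+1)d+1\le4kd$. Then $2k\tau<(2k+1)(\tau-d)$, so $p=2k$. Let $w=2k+\log_3d+4\log_2k+10$. By Lemma~\ref{lem:crusade} and Theorem~\ref{thm:exact}, it suffices to show that $C_j\xrightarrow{w}C_{j+1}$ for all $j<m$.

Let $D=C_{j+1}\setminus C_j$, which we may assume to be non-empty. By submodularity, $|N(C_j\cap C_{j+1})|\le2k$ or $|N(C_j\cup C_{j+1})|\le2k$. Put $C=C_j\cap C_{j+1}$ in the first case, and $C=C_j$ otherwise. In both cases,
\[
C\subseteq C_j,\qquad C_{j+1}\subseteq C\cup D,\qquad|N(C)|\le2k,\qquad|N(C\cup D)|\le2k .
\]
So we only need to prove that $C\xrightarrow{w}C\cup D$.

Let $D^-=N(C)\cap D$ and $D^+=N(C\cup D)\setminus N(C)$, and let $F=T[D\cup D^+]$. Give weight $-1$ to the vertices of $D^-$, weight $1$ to those of $D^+$, and weight $0$ to the other vertices of $F$. Since $N(C\cup D)=(N(C)\setminus D^-)\cup D^+$, the total weight is $|N(C\cup D)|-|N(C)|$. At most $4k$ weights are non-zero, so Lemma~\ref{lem:exchange} applies with $r=\lfloor\log_2k\rfloor+3$. Moreover, $\nu(F)\le|D^+|+2k+4k\tau\le20k^2d$, so $pw(F)\le1+\log_3(20k^2d)$ by~\eqref{eq:forest}.

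Add the vertices of $D$ to $C$ in the order given by Lemma~\ref{lem:exchange}. For a prefix $U$ of this ordering of $V(F)$, we have
\[
N\bigl(C\cup(U\cap D)\bigr)\subseteq\bigl(N(C)\setminus(U\cap D^-)\bigr)\cup(U\cap D^+)\cup N_F(U).
\]
Indeed, a vertex of the left-hand side that is not in $N(C)$ has a neighbour in $U\cap D$ and lies in $(D\setminus U)\cup D^+$. The size of the right-hand side is at most
\begin{align*}
|N(C)|+\omega(U)+|N_F(U)|&\le\max\{|N(C)|,|N(C\cup D)|\}+pw(F)+2r\\
&\le2k+1+\log_3(20k^2d)+2\log_2k+6\ \le\ w.\qedhere
\end{align*}
\end{proof}

\section{Optimality of the bounds}\label{sec:tight}

\subsection{A family of trees}

We use the construction and the strategy of~\cite[Section~5]{DFGN}, with three branches at each level and with $a$ sweeping hunters in place of one. For large $a$, the lengths then grow by a factor close to $3$ per level.

Fix an integer $a\ge1$, and put $\sigma=2a-1$ and $\rho=3+17/\sigma$. We define rooted trees $T^a_i$ and even integers $t_i$. The tree $T^a_0$ is a single vertex, and $t_0=2$. For $i\ge1$, let $s$ be the least even integer with $s\ge t_{i-1}/\sigma$, and let $s_j=2^{j-1}s$ for $j=1,2,3$. The tree $T^a_i$ consists of a root $c$, three copies of $T^a_{i-1}$ and three paths called \emph{legs}. The $j$th leg has length $\sigma s_j$ and joins $c$ to the root of the $j$th copy. We set $t_i=3t_{i-1}+17s$. A vertex is \emph{red} if its distance from the root is even, and \emph{white} otherwise.

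The tree $T^a_i$ is a subdivision of $B_i$. From $t_i+17\le\rho(t_{i-1}+17)$ we get $t_i\le19\rho^i$. The legs added at step $i$ thus have length at most $4(t_{i-1}+2\sigma)\le84\sigma\rho^{i-1}$. Summing these lengths and using $\rho\ge3$, we see that
\begin{equation}\label{eq:height}
T^a_i\text{ has height at most }84a\rho^i .
\end{equation}
For $a=1$, we have $s=t_{i-1}$ and $t_i=2\cdot20^i$. Then $|V(T^1_i)|\le3|V(T^1_{i-1})|+14\cdot20^{i-1}$, and so $|V(T^1_i)|\le20^i$.

\begin{lemma}\label{lem:strategy}
There is a sequence $\mathcal S_i$ of $t_i$ subsets of $V(T^a_i)$, each of size at most $a+1$, with the following property. In any tree that contains $T^a_i$ and in which only the root of $T^a_i$ may have neighbours outside $T^a_i$, the sequence $\mathcal S_i$ shoots every rabbit that starts at a red vertex of $T^a_i$.
\end{lemma}
\begin{proof}
For $i=0$, shoot the root twice. Let $i\ge1$. \emph{Sweeping} the $j$th leg $(u_0=c,u_1,\dots,u_{\sigma s_j})$ takes $s_j$ rounds, numbered $q=0,\dots,s_j-1$. At round $q$, the hunters shoot at $c$ and at $u_{\sigma q},u_{\sigma q+2},\dots,u_{\sigma q+2a-2}$.

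Suppose that the sweep starts with the rabbit at a red vertex of the $j$th branch at $c$, and that the rabbit survives. It stays in this branch, and its distance from $c$ at round $q$ has the parity of $\sigma q$. If this distance is at least $\sigma q$, then it is at least $\sigma q+2a$, since the rabbit is not shot. After the move, it is at least $\sigma(q+1)$. By induction, the rabbit is in the $j$th copy of $T^a_{i-1}$ at the end of the sweep.

The sequence $\mathcal S_i$ has three phases. In phase $j$, the hunters sweep the legs $3,\dots,j$ in decreasing order, and then play $\mathcal S_{i-1}$ in the $j$th copy. The total length is $3t_{i-1}+(7+6+4)s=t_i$. All these parts have even length, so each starts with the rabbit at a red vertex.

We claim that, when phase $j$ starts, a surviving rabbit is at $c$ or in a branch of index $j'\ge j$. This holds for $j=1$. Assume it for $j$. A rabbit at $c$ is shot at once. A rabbit in branch $j'$ stays there until leg $j'$ has been swept, and it is then at distance at least $\sigma s_{j'}$ from $c$. If $j'=j$, it is shot by $\mathcal S_{i-1}$. If $j'>j$, the number of rounds left in the phase is
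\[
s_j+\dots+s_{j'-1}+t_{i-1}\le(2^{j'-1}-1)s+\sigma s\le\sigma s_{j'},
\]
so the phase ends with the rabbit at $c$ or in branch $j'$. This proves the claim, and shows that no rabbit survives phase $3$.
\end{proof}

In particular, Lemma~\ref{lem:bip} gives $h(T^1_i)\le2$, while $pw(T^1_i)\ge i$.

\subsection{The extremal values}

\begin{theorem}\label{thm:tight}
Let $k\ge2$, $L\ge2$ and $n>k$ be integers. Among connected graphs $G$ with $h(G)\le k$, $\lambda(G)\le L$ and at most $n$ vertices, the maxima of $pw(G)$ and of $mh(G)$ are both
\[
\Theta\bigl(k\log(2\min\{L,n/k\})\bigr),
\]
with absolute implied constants.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} gives $mh(G)\le12k\log_2(8L)$. Lemma~\ref{lem:local} with $H=G$ and $r=\lceil\log_2(n/k)\rceil$ gives $mh(G)\le12kr+k+1\le12k\log_2(4n/k)$. This proves the upper bound.

Let $\mu=\min\{L,n/k\}$. If $\mu<20$, take $K_{k+1}$, for which $pw=mh=k$ and $\lambda=2$. Otherwise, let $i=\lfloor\log_{20}\mu\rfloor\ge1$ and $m=\lfloor k/2\rfloor$. Build $G$ from $T^1_i$ by replacing each vertex with an independent set of $m$ copies and each edge with a complete bipartite graph (this operation is also used in~\cite{BGM}). Then $|V(G)|\le m20^i\le n$. A walk in $G$ projects to a walk in $T^1_i$, so $h(G)\le2m\le k$. An induced path with at least four vertices contains no two copies of the same vertex, so $\lambda(G)\le20^i\le L$.

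It remains to show that $pw(G)\ge mi$. Partition $T^1_i$ into subtrees $W_x$, for $x\in V(B_i)$, each with at least two vertices, whose contraction gives $B_i$. To do this, assign the inner vertices of every leg to its lower end, except that the root receives its neighbour on its longest leg. For each $x$ and each $j\le m$, contract in $G$ the $j$th copies of the vertices of $W_x$ to a single vertex. In the resulting minor, each $x\in V(B_i)$ corresponds to a clique $K_x$ of size $m$, and $K_x\cup K_y$ is a clique whenever $xy\in E(B_i)$. Given a path-decomposition of this minor, replace each bag $X$ by $\{x:K_x\subseteq X\}$. This gives a path-decomposition of $B_i$, so some bag $X$ contains $i+1$ of the cliques. Hence $pw(G)\ge m(i+1)-1\ge mi$.
\end{proof}

Every strategy has defect at most $\lambda(G)$, and $K_{k+1}$ has a monotone winning strategy using $k$ hunters. So the bound of Theorem~\ref{thm:main} is optimal up to a constant factor for all $k\ge2$ and $d\ge1$. For trees, we can identify the leading constants.

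\begin{theorem}\label{thm:tighttrees}
Let $k\ge1$ and $L\ge5k$ be integers. Among trees $T$ with $h(T)\le k$ and $\lambda(T)\le L$, the maxima of $pw(T)$ and of $mh(T)$ are both
\[
\bigl(1+O(k^{-1/2})\bigr)(2k+\log_3L),
\]
with an absolute implied constant.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:trees}. For the lower bound, we may assume that $k$ is large, so that $a=\lceil\sqrt k\rceil$ satisfies $168a\le k$. Let $b=k-a-1$, and let $i\ge0$ be the largest integer with $168a\rho^i\le L/5$. Build $T$ from $B_{2b}$ by identifying each leaf with the root of its own copy of $T^a_i$. By~\eqref{eq:height}, $\lambda(T)\le4b+168a\rho^i+1\le L$. The tree $T$ is a subdivision of $B_{2b+i}$, and $\log_3\rho=1+O(1/a)$. Hence
\[
pw(T)\ge2b+i\ge2b+\log_\rho\frac{L}{840a}-1\ge\bigl(1-O(k^{-1/2})\bigr)(2k+\log_3L).
\]

We now show that $h(T)\le k$, using parity to halve the number of guards as in~\cite{GM}. Call a vertex red if its depth is even. By Lemma~\ref{lem:bip}, we may assume that the rabbit starts at a red vertex, so its colour is known at every round. Go through the leaves of $B_{2b}$ from left to right. For each leaf, $a+1$ hunters play $\mathcal S_i$ in the corresponding copy of $T^a_i$. Meanwhile, the other $b$ hunters shoot at the $b$ proper ancestors of this leaf that have the current colour of the rabbit.

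For $x\in V(B_{2b})$, the \emph{period} of $x$ is the interval of rounds devoted to the leaves in its subtree. We claim that a rabbit that is in the subtree of $T$ rooted at $x$ when this period starts is shot during the period. For a leaf, this is Lemma~\ref{lem:strategy}, since the leaves are red and $t_i$ is even. For any other $x$, the rabbit is shot if it is at $x$ at some round of the period. Otherwise, it stays in the subtree of one child of $x$ until the period of that child starts, and induction applies. Taking the root for $x$ completes the proof.
\end{proof}

\subsection{Forbidding an induced subgraph}

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. On such a class, monotonicity either costs a constant factor or has unbounded cost.

\begin{corollary}
Let $H$ be a graph with $q\ge1$ vertices. If $H$ is a disjoint union of paths, then every connected $H$-free graph $G$ satisfies $pw(G)\le mh(G)\le12\log_2(16q)\,h(G)$. Otherwise, there are connected $H$-free graphs with hunter number at most $16$ and arbitrarily large pathwidth.
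\end{corollary}
\begin{proof}
In the first case, $H$ is an induced subgraph of the path on $2q$ vertices. So $\lambda(G)<2q$, and Theorem~\ref{thm:main} applies. If $H$ contains a cycle, take the trees $T^1_i$. In the remaining case, $H$ contains an induced $K_{1,3}$, so the line graph $G$ of $T^1_i$ is $H$-free. Replacing each edge of $T^1_i$ by its two ends turns a path-decomposition of $G$ into one of $T^1_i$. Hence $2pw(G)+1\ge i$.

Let $(e_0,e_1,\dots)$ be a walk in $G$. The sequence consisting of the red end of $e_0$, the white end of $e_0$, the red end of $e_1$, the white end of $e_1$, and so on, is a walk in $T^1_i$. It is shot by $\mathcal S_i=(S_1,\dots,S_{t_i})$. So the hunters win in $G$ by shooting, at round $t$, at all edges with an end in $S_{2t-1}\cup S_{2t}$. Since $T^1_i$ has maximum degree at most $4$, this uses at most $16$ hunters.
\end{proof}

\section{Some future directions}\label{sec:future}

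We have determined the order of the cost of monotonicity in general graphs, and its leading constants in trees when the number of hunters is large. We have not determined the leading constant in general graphs, and the constant $12$ in Theorem~\ref{thm:main} is unlikely to be the best one. The best coefficient of $\log\lambda(T)$ for a fixed number of hunters is also open, even for $h(T)=2$.

By Theorem~\ref{thm:tight}, the pathwidth cannot describe the hunter number more closely than up to a logarithmic factor. It would be interesting to find a width parameter that takes the lengths of induced paths into account and is within a constant factor of $h(G)$ for every graph. A related question is whether $h$ admits a constant-factor approximation in polynomial time, even on trees.

\end{document}
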